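# Fully Packed Loops with Five Sets of Nested Lines: a Short Proof of the Determinant Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Di Francesco, Zinn-Justin and Zuber for the number of Fully Packed Loop configurations with link pattern $(a,b|e|c,d)$. One diagonal cut of the grid splits each configuration into two families of non-intersecting paths, and no tilings are needed.

*AMS Subject Classification: Primary 05A19; Secondary 05A15, 82B20*

## 1. Introduction

The connectivity of a Fully Packed Loop (FPL) configuration is a non-local observable, and there is in general no reason for free fermions to describe it. They do when the link pattern has at most four little arches. The principal result of Di Francesco, Zinn-Justin and Zuber [1, Sect. 4.2] expresses the number of such configurations as a coefficient of a determinant built from three rectangular Pascal matrices.

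The known derivation uses rhombus tilings. Following de Gier [2], one finds the edges fixed by the link pattern and deforms the rest of the grid into a domain of the triangular lattice. Three sets of arches lead to a hexagon [3]. Four sets lead to a domain with a conic singularity, where several families of De Bruijn lines are used to recover the connectivity [4]. The fifth set adds a branch cut, an extension described in [1] by a picture of the domain. The same tilings were matched with ground state components of the $O(1)$ loop model in [5], which gives a second route through the theorem of Cantini and Sportiello [6].

Here we stay on the square grid. A single lemma both fixes the edges and determines the link pattern. The grid then falls into two halves, each counted by one minor of the Pascal matrix. We need no frozen regions, local moves or gluings, and no distinction between positions of the arches relative to the corners. Apart from elementary algebra, the only inputs are Wieland's theorem and the Lindström–Gessel–Viennot (LGV) formula.

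Several ideas are borrowed. Part (i) of Lemma 1 is the fixed edge lemma of de Gier [2] and Caselli–Krattenthaler [7], which we reprove. Aligning the centers of opposite bundles, and following lines monotonically through fixed edges, both come from [4], where a sum of determinants is obtained for $e=0$. Our paths are the usual osculating paths of the six-vertex model. Tilings were also bypassed, for other regions of fixed edges, by Nadeau [8].

Section 2 collects the tools and states the formula. Section 3 deals with fixed edges and Section 4 with the paths. In Section 5 we sum the resulting minors into the determinant of [1]. Section 6 contains some by-products.

## 2. Basic ingredients and the determinant formula

### 2.1. FPL configurations and Wieland's theorem

The grid has vertices $(x,y)$, $1\le x,y\le n$. Its $4n$ external edges are labeled counterclockwise modulo $4n$:

- $x$ below $(x,1)$, and $n+y$ to the right of $(n,y)$;
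- $3n+1-x$ above $(x,n)$, and $1-y$ to the left of $(1,y)$.

In an FPL, two edges are occupied at each vertex, and the occupied external edges are those whose labels have a given parity. The open paths, called *lines*, pair these edges into a non-crossing link pattern. Wieland's theorem [9] says that the number of FPL with a given link pattern is unchanged when all labels of the pattern are increased by 1. (This shift exchanges the two parities.)

Let $n=a+b+c+d+e$, all five integers being non-negative. The pattern $(a,b|e|c,d)$ has four bundles of $a,b,c,d$ nested arches in counterclockwise order, with $e$ parallel lines separating the first two from the last two. Let $N(a,b|e|c,d)$ be the number of its FPL. The pattern is a rotation of $(c,d|e|a,b)$, so we may assume, as the formula of [1] does implicitly, that
$$m:=b-d\ge 0 .$$

### 2.2. The LGV formula

In an acyclic directed graph, take starting points $S_1,\dots,S_k$ and endpoints $E_1,\dots,E_k$. Suppose that every family of vertex-disjoint paths between these two sets joins $S_i$ to $E_i$ for all $i$. Then the number of such families is the determinant whose $(i,j)$ entry counts the paths from $S_i$ to $E_j$ [10].

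### 2.3. The matrices T and X

Matrix indices start at 0, and $[p,q)$ stands for $\{p,\dots,q-1\}$. Define
$$T_{ij}=\binom{i+j}{i}=[x^i](1-x)^{-j-1},\qquad (X_r)_{ij}=[x^{i-j}](1-x)^{-r}.$$
We write $T(p,q)$ and $X_r(p)$ for the upper left blocks of sizes $p\times q$ and $p\times p$. The matrices $X_r$ are lower unitriangular, and
$$X_rX_{r'}=X_{r+r'},\qquad (X_rT)_{ij}=T_{i,j+r},\qquad T_{ij}=\sum_k\binom ik\binom jk. \tag{2.1}$$
The last two identities give
$$\det(T_{i,j+r})_{0\le i,j<m}=1. \tag{2.2}$$

**Theorem** [1]. *For $b\ge d$,*
$$N(a,b|e|c,d)=[\mu^d]\,\det\Big(\mathbf 1+T(b+c,a+d)\,T(a+d,c+d+e)\,U\Big), \tag{2.3}$$
*where $U$ is the $(c+d+e)\times(b+c)$ matrix*
$$U=\left(\;T(c+d+e,\,b-d)\;\;\middle|\;\;\begin{matrix}0_{e\times(c+d)}\\ \mu\,X_{b-d+e}(c+d)\end{matrix}\;\right).$$

If one of $a+d$, $b+c$, $c+d+e$ vanishes, then $d=0$ and the determinant is 1. The pattern then consists of $n$ parallel arches, and is well known to have a single FPL, made of staircases. (Uniqueness also follows from Lemma 1(i), which then fixes two edges at each vertex.) From now on these three numbers are positive.

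## 3. Fixed edges and connectivity

### 3.1. Shadows and descents

Color a point $(x,y)\in\mathbb Z^2$ black if $x+y$ has the parity of the occupied labels, and white otherwise. The edges above, to the right of, below and to the left of a black point are given the *types* $S,E,N,W$ respectively. Each vertex has one edge of each type. An external edge is occupied exactly when its type names the side on which it lies ($S$ for the bottom, and so on).

The two diagonals through a vertex divide the external edges into four intervals, its *shadows*. With $u=x-y$ and $v=x+y$, these are
$$\begin{aligned}
S&:\ [u+1,\ v-1], & E&:\ [v,\ 2n-u],\\
N&:\ [2n-u+1,\ 4n+1-v],\qquad & W&:\ [4n+2-v,\ 4n+u].
\end{aligned}\tag{3.1}$$
A quarter turn of the grid permutes types and shadows cyclically, so what we prove for $S$ holds in all four directions.

An *arc* $\Gamma$ is the interval of external edges strictly between two vacant ones. Let $Q$ be the set of vertices whose $S$-shadow lies in $\Gamma$. A *descent* is a walk that leaves each white vertex by its $S$-edge (downwards), and each black vertex by an edge of another type. We claim:

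$(*)$ *A descent from a vertex of $Q$ stays in $Q$ until it exits the grid by an edge of $\Gamma$.*

For a black vertex of $Q$, the labels $u+1$ and $v-1$ are vacant, so $[u,v]\subset\Gamma$. This interval contains the shadows of the left, right and lower neighbors, and the label of any external edge in these three directions. For a white vertex of $Q$, the $S$-edge either leads to a vertex with a smaller shadow, or is an occupied external edge which is the whole shadow. Finally, the height decreases at least every second step. This proves $(*)$.

**Lemma 1.** *Let $F$ be an FPL.*

*(i) If no line of $F$ has both ends in $\Gamma$, then $F$ contains the $S$-edges of all vertices of $Q$.*

*(ii) Suppose that $F$ contains these edges. Then from each vertex of $Q$ one can follow $F$ within $Q$ to an edge of $\Gamma$. If moreover $\Gamma$ has fewer than $n$ occupied edges, no line of $F$ lies entirely in $Q$.*

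*Proof.* (i) Suppose not, and let $z$ be a lowest vertex of $Q$ with a vacant $S$-edge. A white vertex of $Q$ no higher than $z$ has its $S$-edge occupied, since that edge is either an occupied external edge or the $S$-edge of a lower vertex of $Q$. Hence $z$ is black, and following $F$ from $z$ in either direction is a descent. By $(*)$, the line through $z$ has both ends in $\Gamma$, a contradiction.

(ii) In $Q$, the edges of $F$ are alternately of type $S$ and of other types. So one of the two directions along $F$ is a descent, and $(*)$ gives the first claim.

Now suppose a whole line lies in $Q$, and orient it as a descent. Its first edge enters either a black vertex from above, or a white vertex by an edge not of type $S$. The occupied external edges of the left and right sides are attached to black vertices, and those of the bottom have type $S$. So the first edge is on the top side. But the shadow of a vertex of the top row has $2n-1$ edges, whereas $\Gamma$ has at most $2n-3$. ∎

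### 3.2. Placing the link pattern

By Wieland's theorem, we may take the occupied labels congruent to $m$ modulo 2 and center the four bundles on the vacant edges
$$A=1-m,\qquad B=2a+b+d+1,\qquad C=2n+m+1,\qquad D=4n+2-B-2e .$$
The arcs $\Gamma_S=(A,B)$, $\Gamma_E=(B,C)$, $\Gamma_N=(C,D)$ and $\Gamma_W=(D,A+4n)$ contain respectively
$$a+b,\qquad b+c+e,\qquad c+d,\qquad a+d+e \tag{3.2}$$
occupied edges. Each of these numbers is less than $n$.

Let $Q_Z$ be the set of vertices whose $Z$-shadow lies in $\Gamma_Z$. Introduce the coordinates
$$s=x-y+m,\qquad t=x+y-B,$$
in which the black points are those with $s$ even, or equivalently $t$ odd. From (3.1) we read
$$\begin{aligned}
Q_S&=\{s>0,\ t\le 0\}, & Q_E&=\{s\ge 0,\ t>0\},\\
Q_N&=\{s<0,\ t\ge 2e\},\qquad & Q_W&=\{s\le 0,\ t<2e\}.
\end{aligned}\tag{3.3}$$
These four regions cover the grid. They overlap only in the $e$ *middle vertices*, given by $s=0$ and $0<t<2e$, which lie in both $Q_E$ and $Q_W$.

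The $Z$-edges of the vertices of $Q_Z$, for $Z=S,E,N,W$, are the *fixed edges*. An FPL containing all of them is *admissible*.

**Lemma 2.** *An FPL has the link pattern $(a,b|e|c,d)$, placed as above, if and only if it is admissible and exactly $c$ of its edges join $Q_N$ to $Q_E$.*

*Proof.* The pattern has no line with both ends in the same arc, so its FPL are admissible by Lemma 1(i).

Let $F$ be any admissible FPL. By Lemma 1(ii), each line meets at least two regions, and has an end in the arc of every region it meets. It therefore meets exactly two regions $Q_Z,Q_{Z'}$ and joins $\Gamma_Z$ to $\Gamma_{Z'}$. Let $n_{ZZ'}$ be the number of such lines.

A line from $\Gamma_N$ to $\Gamma_E$ contains an edge between the disjoint regions $Q_N$ and $Q_E$. Conversely, from such an occupied edge $F$ runs within $Q_N$ to $\Gamma_N$ on one side, and within $Q_E$ to $\Gamma_E$ on the other. So $n_{NE}$ is the number of these edges.

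Counting ends with (3.2) gives $n_{EW}-n_{SN}=e$. By planarity one of these two numbers vanishes, so $n_{SN}=0$ and $n_{EW}=e$. Then $n_{NE}=c$ holds if and only if
$$(n_{SW},n_{SE},n_{NE},n_{NW})=(a,b,c,d),$$
and these numbers determine the non-crossing pattern. ∎

## 4. Two families of non-intersecting paths

### 4.1. Cutting along a diagonal

Let $\Delta$ be the line $s=0$. Its points $(x,x+m)$ are black and have $t=2(x-a-d)-1$. For $i,j\ge0$, denote by $\alpha_i$ its point with $t=-1-2i$, and by $\beta_j$ its point with $t=2e+1+2j$. The grid vertices on $\Delta$ are the $\alpha_i$ with $i<a+d$, the middle vertices, and the $\beta_j$ with $j<c+d$.

An edge is *lower* if it lies in the half-plane $s\ge0$, and *upper* otherwise. We encode a set of occupied edges by *marking*

- the lower edges that are occupied of type $N$ or $W$, or vacant of type $S$ or $E$;
- the upper edges that are occupied of type $S$ or $E$, or vacant of type $N$ or $W$.

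Orient all edges upwards or to the right. The conditions defining an admissible FPL translate as follows.

**(a) Vertices off $\Delta$.** The two incoming edges have types $N,W$ and the two outgoing ones types $S,E$, or vice versa. So two edges are occupied if and only if as many marked edges enter as leave.

**(b) Vertices on $\Delta$.** The lower edges are $N$ (incoming) and $E$ (outgoing), and the upper ones are $W$ (incoming) and $S$ (outgoing). Put $\chi_Z=1$ if the $Z$-edge is marked, and $\chi_Z=0$ if not. The number of occupied edges is $\chi_N+(1-\chi_E)+(1-\chi_W)+\chi_S$, which equals 2 if and only if
$$\chi_E-\chi_N=\chi_S-\chi_W. \tag{4.1}$$

**(c) External edges.** The marked ones are exactly the $m$ lowest on the left side and the $m$ rightmost on the top side. All of these are lower edges.

**(d) Fixed edges.** They are unmarked. By (3.3), the lower fixed edges are those going up from a black point with $t<0$, and those going right from a black point with $t>0$. The upper ones obey the same rule transported by the half-turn
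$$\rho:(s,t)\mapsto(-s,2e-t).$$

Every vertex has a fixed edge. So by (a) and (d), the marked lower edges form a family of vertex-disjoint directed paths, and so do the marked upper edges.

Equation (4.1) says that the two families start and end at the same vertices of $\Delta$. Since $\chi_W=0$ for $t<2e$ and $\chi_E=0$ for $t>0$, the starting points are some $\alpha_i$ and the endpoints some $\beta_j$. Let their index sets be
$$I\subset[0,a+d),\qquad J\subset[0,c+d).$$
The upper paths have no other extremities, so $|I|=|J|$. The lower family has in addition the $m$ entries and $m$ exits of (c). Conversely, any two families with these extremities that avoid the fixed edges satisfy (a)–(d), and so encode a unique admissible FPL.

It remains to impose Lemma 2. An edge from $Q_E$ to $Q_N$ starts on $\Delta$. If it is occupied, it does not start at a middle vertex, whose two occupied edges stay in $Q_E\cup Q_W$. At $\beta_j$ the right edge is occupied. The second occupied edge goes down if $j\in J$, and otherwise goes left or up, into $Q_N$. There are thus $c+d-|J|$ occupied edges between $Q_N$ and $Q_E$, and the link pattern is $(a,b|e|c,d)$ precisely when
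$$|I|=|J|=d.$$

### 4.2. A sum of products of two minors

Call a directed path in the whole half-plane $s\ge0$ *allowed* if it never steps up from a black point with $t<0$, nor right from a black point with $t>0$.

An allowed path from $\alpha_i$ to $\beta_j$ begins with a step to the right and ends with a step up. In between, it goes from one white point with $s=1$ to another by double steps. The first $i$ double steps have the form (right or up, then right) and change $s$ by $2$ or $0$. The remaining $e+j$ have the form (right or up, then up) and change $s$ by $0$ or $-2$. The changes must cancel, and $s\ge0$ is then automatic. The number of these paths is therefore
$$\sum_k\binom ik\binom{e+j}k=T_{i,e+j}. \tag{4.2}$$

Prolong the $m$ entries of the lower family horizontally back to $\Delta$, and its $m$ exits vertically up to $\Delta$. The extremities are now indexed by
$$\bar I=I\cup[a+d,a+b),\qquad \bar J=J\cup[c+d,b+c).$$
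Every disjoint family of allowed paths with these extremities arises in this way. Indeed, the path from $\alpha_{a+d}=(0,m)$ must step right into the grid. Inductively, the path starting at height $y<m$ steps right, and cannot step up before $x=1$ without hitting the one at height $y+1$. The same argument, run backwards, forces the vertical prolongations. Elsewhere the paths stay in the grid, because they only move up and right.

All extremities lie on the boundary of the half-plane, the $\alpha$'s before the $\beta$'s. Disjoint paths are therefore nested, and the LGV formula counts the lower families by $\det(T_{i,e+j})_{i\in\bar I,\,j\in\bar J}$.

The half-turn $\rho$ exchanges $\alpha_i$ with $\beta_i$. After reversal, it turns the upper families into the disjoint families of allowed paths from $\{\alpha_j\}_{j\in J}$ to $\{\beta_i\}_{i\in I}$. We obtain
$$\boxed{\,N(a,b|e|c,d)=\sum_{\substack{I\subset[0,a+d),\ J\subset[0,c+d)\\ |I|=|J|=d}}\det(T_{j,e+i})_{j\in J,\,i\in I}\ \det(T_{i,e+j})_{i\in\bar I,\,j\in\bar J}\,} \tag{4.3}$$

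For example,
$$\begin{aligned}
N(1,1|0|1,1)&=1+1+1+4=7,\\
N(1,1|1|1,1)&=1+2+2+9=14,\\
N(1,2|1|1,1)&=7+8+8+18=41.
\end{aligned}$$

## 5. Summation into a single determinant

### 5.1. An identity for the Pascal matrix

**Lemma 3.** *For $p,q,m\ge 0$ and any $q\times p$ matrix $Y$,*
$$\det\Big(\mathbf 1+T(p,q)\big[T(q,m)T(m,p)+X_m(q)\,Y\,X_m(p)^t\big]\Big)=\sum_{I,J}\det Y_{J,I}\ \det T_{I\cup[p,p+m),\,J\cup[q,q+m)}, \tag{5.1}$$
*where the sum is over $I\subset[0,p)$ and $J\subset[0,q)$ with $|I|=|J|$.*

*Proof.* Expansion in principal minors and the Cauchy–Binet formula show that the right side is $\det M$, where
$$M=\begin{pmatrix}\mathbf 1_p&0\\0&0_m\end{pmatrix}+T(p+m,q+m)\begin{pmatrix}Y&0\\0&\mathbf 1_m\end{pmatrix}.$$
This settles the case $m=0$. For $m\ge1$ we make $M$ block triangular by row operations, encoded by the polynomials
$$\lambda_i(y)=(1-y)^my^i+\sum_{l<q}T_{il}\sum_{j<m}T_{lj}(1-y)^{m-1-j},\qquad 0\le i<p .$$

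Let $\varphi_h$ be the linear form sending $y^k$ to $T_{kh}$. Pascal's rule gives
$$\varphi_h\big((1-y)^ry^i\big)=(-1)^r\binom{i+h}{i+r}.$$
Hence
$$\varphi_h\Big(\sum_{j<m}T_{lj}(1-y)^{m-1-j}\Big)=[w^{m-1}](1-w)^{h-l-1}=\begin{cases}(X_m)_{lh}, & l\ge h,\\[2pt] (-1)^{m-1}\binom{h-l-1}{m-1}, & l<h.\end{cases}$$
Suppose $h<q+m$. The non-zero terms of the second kind have $l\le h-m<q$, so they all occur in $\varphi_h(\lambda_i)$. They add up to
$$(-1)^{m-1}\sum_{l<h}\binom{i+l}{i}\binom{h-l-1}{m-1}=(-1)^{m-1}\binom{i+h}{i+m},$$
which cancels the contribution of $(1-y)^my^i$. Therefore
$$\varphi_h(\lambda_i)=\begin{cases}\big(T(p,q)X_m(q)\big)_{ih}, & h<q,\\ 0, & q\le h<q+m.\end{cases} \tag{5.2}$$

Let $R$ be the square matrix whose rows list the coefficients of $\lambda_0,\dots,\lambda_{p-1},1,y,\dots,y^{m-1}$. Moving its last $m$ rows to the top costs a sign $(-1)^{mp}$ and produces a triangular matrix of determinant $(-1)^{mp}$. So $\det R=1$. By (5.2),
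$$RM=\begin{pmatrix}\Lambda+T(p,q)X_m(q)Y&0\\ *&(T_{k,q+l})_{k,l<m}\end{pmatrix},\qquad \Lambda=\big([y^k]\lambda_i\big)_{i,k<p}.$$
The lower right block has determinant 1 by (2.2). Multiply the upper left block on the right by the unitriangular matrix $X_m(p)^t$. Since
$$\Lambda X_m(p)^t=\big([y^k]\,(1-y)^{-m}\lambda_i\big)_{i,k<p}=\mathbf 1+T(p,q)T(q,m)T(m,p),$$
the result is the matrix on the left of (5.1). ∎

### 5.2. Proof of the theorem

Take $p=a+d$, $q=c+d+e$ and
$$Y=\mu\begin{pmatrix}0_{e\times p}\\ L\end{pmatrix},\qquad L=(T_{j,e+i})_{j<c+d,\ i<p}.$$
The coefficient of $\mu^d$ on the right of (5.1) is then the sum (4.3).

By (2.1), the last $c+d$ rows of $T(b+c,p)$ form the matrix $T(c+d,p)X_m(p)^t$, and $X_{m+e}(c+d)\,T(c+d,p)=X_m(c+d)L$. Consequently
$$U\,T(b+c,p)=T(q,m)T(m,p)+X_m(q)\,Y\,X_m(p)^t .$$
The left side of (5.1) is thus $\det\big(\mathbf 1+T(p,q)\,U\,T(b+c,p)\big)$. A cyclic permutation of the three factors leaves this determinant unchanged and turns it into that of (2.3). ∎

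## 6. Conclusion

Once the link pattern is placed as in Section 3.2, its FPL are pairs of non-intersecting path families that share their extremities on one diagonal. The determinant of [1] is a resummation of this description. For $e=0$ it gives the formula for four sets of arches, and for $d=e=0$ the hexagon determinant $\det\big(\mathbf 1+T(b,a)T(a,c)T(c,b)\big)$.

### 6.1. Half-turn symmetry

When $c=a$ and $d=b$, we have $m=0$ and $\rho$ is the half-turn of the grid. Wieland's bijection applies one local rule to all cells of a chessboard color, so it commutes with $\rho$, and we may again use our placement. An FPL is then symmetric exactly when its upper family is the image of its lower family, which requires $I=J$. The number of half-turn symmetric FPL with pattern $(a,b|e|a,b)$ is therefore
$$\sum_{|I|=b}\det(T_{i,e+j})_{i,j\in I}=[\mu^b]\det\big(\delta_{ij}+\mu\,T_{i,e+j}\big)_{0\le i,j<a+b},$$
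as in [1, Sect. 4.3]. We have not treated the reflection-symmetric classes considered there, because our placement is not in general invariant under those reflections.

### 6.2. More little arches

Lemma 1 applies to any link pattern. What is special to four centers is that they can be placed so that every vertex has a shadow avoiding them all. In general, a vertex with a center in each of its shadows receives no fixed edge from the lemma, and the marked paths may touch there. It would be interesting to find families of patterns for which such contacts can still be summed exactly.
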